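\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Sp{\mathbb{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\be{\mathbf{e}}
\newcommand\dbar{\bar\partial}
\newcommand\jt{\langle\tau\rangle}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\diam{\operatorname{diam}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Main Results}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The existence problem at fixed energy]
{The existence problem for inverse scattering at a fixed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a fixed positive energy, the scattering matrix of a real Schwartz potential
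on $\RR^n$ is unitary, satisfies reciprocity, and differs from the identity by
a smoothing operator. We show that for $n\geq3$ these properties do not
characterize scattering matrices. There are operators with all three
properties, differing from the identity by an operator of rank one, which are
not the scattering matrix of any bounded integrable potential, however large.
Nor do they arise from any second order perturbation of the Laplacian with
bounded integrable coefficients. The obstruction is a new necessary condition:
where large angle scattering is weak, Faddeev's amplitude is close to the
boundary value of a holomorphic function of the same size.

As applications, we show that smooth data which cannot be realized are dense
in the operator norm, and we give a separable interaction which has no local
equivalent at the given energy.
\end{abstract}
\maketitle

\section{Introduction}

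This paper is concerned with the question of which operators on the unit sphere
$\Sp=\Sp^{n-1}$ occur as scattering matrices at one positive energy. By
scaling, we take the energy to be $1$.

Let $V$ be a real Schwartz function on $\RR^n$. For $\omega\in\Sp$, let
$u(\cdot,\omega)$ be the solution of $(-\Delta+V-1)u=0$ for which
$u-e^{i\omega\cdot x}$ is outgoing. The scattering matrix is the operator
\begin{equation}\label{eq:S}
S=I-icT,\qquad c=\pi(2\pi)^{-n},
\end{equation}
on $L^2(\Sp)$, where $T$ has the kernel
$$
T(\theta,\omega)=\int e^{-i\theta\cdot x}V(x)u(x,\omega)\,dx .
$$
Up to a constant factor this kernel is the scattering amplitude. Three
properties of $S$ are classical. It is unitary, the kernel $T$ is smooth, and
the reciprocity relation $T(\theta,\omega)=T(-\omega,-\theta)$ holds. We call
an operator with these properties \emph{admissible}. The existence problem of
inverse scattering at fixed energy asks whether every admissible operator is
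the scattering matrix of a rapidly decreasing potential.

Constructions of potentials from their scattering data are known in two
settings. For rotation invariant data in three dimensions, Newton \cite{Ne62}
and Sabatier \cite{Sa} constructed radial potentials with prescribed phase
shifts; in general these decay slowly. In dimension two, Grinevich and Manakov
\cite{GM} and Novikov \cite{No92} constructed decaying potentials from data
close to the identity. Grinevich and Novikov \cite{GN} showed that the solution
is not unique in the Schwartz class.

For $n\geq3$ the kernel $T$ depends on $2n-2>n$ variables, so one expects
further conditions. For exponentially decreasing potentials there is an
evident one, namely that $T$ is real analytic, but this is lost for Schwartz
potentials. Characterizations of scattering data have been given by Novikov
and Henkin \cite{NH} and by Ramm \cite{Ra}; see also \cite{Fa76,Ne89} for data
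at all energies. They are expressed through the solvability of auxiliary
equations, for functions of complex momenta or of the space variable, and they
do not decide whether any admissible operator fails the test. Nor does the
count of variables decide it. The second Born term already depends on all
$2n-2$ variables, and smallness of $S-I$ does not force $V$ to be small, so
the problem cannot be linearized. To our knowledge, no admissible operator has
previously been shown to lie outside the range of the scattering map on
Schwartz potentials.

We answer the question in the negative for every $n\geq3$. The argument uses
little more than locality of the perturbation, so we allow any differential
operator
\begin{equation}\label{eq:Q}
Q=\sum_{|\alpha|\leq2}a_\alpha(x)D^\alpha,\qquad
a_\alpha\in L^1(\RR^n)\cap L^\infty(\RR^n),
\end{equation}
for which the scattering matrix of $-\Delta+Q$ is defined (see
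Definition~\ref{def:local}). We call these \emph{local perturbations}. The
coefficients may be complex and arbitrarily large, so absorption, magnetic
fields and changes of metric are all allowed. The precise statements are
Theorems~\ref{thm:necessary} and~\ref{thm:main}; in outline they are as
follows.

\begin{thm*}
Let $n\geq3$.

\textup{(1)} The scattering matrix of a local perturbation satisfies the
following condition. Suppose that Faddeev's amplitude, which is computed from
$S$ by a linear integral equation, is at most $\epsilon$ for non-parallel
directions near a great sphere. Rotate a pair of orthogonal directions in that
great sphere, keeping the momentum transfer fixed. On a scale which is only
polylogarithmically small in $\epsilon$, the amplitude then agrees, up to
$o(\epsilon)$, with the boundary value of a holomorphic function of size
$O(\epsilon)$.

\textup{(2)} There is a real even function $g\in C^\infty(\Sp)$, $g\neq0$,
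with the following property. If $\Pi$ is the orthogonal projection onto $g$,
$|z|=1$ and $z\neq\pm1$, then the admissible operator $I+(z-1)\Pi$ is not the
scattering matrix of any local perturbation. In particular it is not the
scattering matrix of a real Schwartz potential.
\end{thm*}

Letting $z\to1$ shows that existence fails in every $C^\infty$ neighbourhood
of the identity. We do not obtain a complete description of the range, and our
method says nothing about potentials with non-integrable tails, such as the
general Newton--Sabatier potentials.

We use Faddeev's Green operators and generalized amplitudes \cite{Fa65,Fa76},
and the quadratic $\dbar$-equation for these amplitudes, which is due to
Nachman and Ablowitz \cite{NA}, Beals and Coifman \cite{BC}, and Novikov and
Henkin \cite{NH}. Its restriction to the complex curves of
Section~\ref{sec:dbar} was used by Novikov \cite{No05} for approximate
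reconstruction. Since we need these tools for large perturbations of the form
\eqref{eq:Q}, we include proofs.

The new step is a stability estimate for the Cauchy problem for the
$\dbar$-equation. The scattering matrix supplies Cauchy data only for momentum
transfers of length at most $2$. Larger momentum transfers enter the equation
as soon as the momenta become complex, and we know nothing about them except
that the amplitude is bounded. However, near the real sphere they couple only
directions which are almost antiparallel. Many such couplings are needed to
turn through a right angle. We exploit this by means of a weight which is
exponential in the angle between two lines, in the spirit of Combes and Thomas
\cite{CT}.

Sections~\ref{sec:faddeev} and~\ref{sec:dbar} set up Faddeev's amplitude and
the $\dbar$-equation. In Section~\ref{sec:example} we compute the amplitude
for the operators which will serve as counterexamples. The necessary condition
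is proved in Section~\ref{sec:necessary}. In Section~\ref{sec:counter} we
construct the counterexamples and show that they are dense, and
Section~\ref{sec:nonlocal} gives the application to separable interactions.

\medskip

{\it Notation and conventions.} Throughout, $n\geq3$, $D=-i\partial$,
$e_\eta(x)=e^{i\eta\cdot x}$, $\hat f(\eta)=\int e_{-\eta}f\,dx$ and
$\jt=(1+\tau^2)^{1/2}$. The dot product on $\CC^n$ is bilinear, and
$\be_1,\dots,\be_n$ is the standard basis. For $\gamma\in\Sp$ we write
$\Sp_\gamma=\Sp\cap\gamma^\perp$, and $1_\gamma$ denotes multiplication by the
characteristic function of the hemisphere $\{\omega\cdot\gamma>0\}$. We put
$$
d(\theta,\omega)=\min\big(1,\arccos|\theta\cdot\omega|\big),
\qquad\theta,\omega\in\Sp .
$$
This is the truncated angle between two lines, and it satisfies the triangle
inequality. The outgoing free resolvent is $R_+=(-\Delta-1-i0)^{-1}$. The free
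Poisson operator is $Pa=\int_\Sp a(\omega)e_\omega\,d\omega$, so that
$P^*f=\hat f|_\Sp$ and
\begin{equation}\label{eq:stone}
R_+-R_+^*=ic\,PP^* .
\end{equation}

\section{Green operators and Faddeev's amplitude}\label{sec:faddeev}

For $\gamma\in\Sp$ and $0<\tau\leq1$, let $R_{\tau,\gamma}$ be the Fourier
multiplier with symbol $1/p$, where
$$
p(\eta)=(\eta+i\tau\gamma)\cdot(\eta+i\tau\gamma)-1
=|\eta|^2-\jt^2+2i\tau\gamma\cdot\eta .
$$
The zero set of $p$ is $\jt\Sp_\gamma$. On it the gradients of $\re p$ and
$\im p$ are orthogonal, of lengths $2\jt$ and $2\tau$. In particular $1/p$ is
locally integrable. For $\tau=0$ we subtract from $R_+$ the part of
\eqref{eq:stone} carried by a hemisphere:
\begin{equation}\label{eq:R0}
R_{0,\gamma}=R_+-ic\,P1_\gamma P^* .
\end{equation}

Given $Q$ as in \eqref{eq:Q}, put $v=(\sum|a_\alpha|)^{1/2}$ and write
$a_\alpha=vw_\alpha$ with $|w_\alpha|\leq v$. Then $v$ and the $w_\alpha$ lie
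in $L^2\cap L^\infty$. Let $W(\eta)=\sum w_\alpha\eta^\alpha$, so that
$Q=vW(D)$, and define
$$
A_+=W(D)R_+v,\qquad A(\tau,\gamma)=W(D+i\tau\gamma)R_{\tau,\gamma}\,v .
$$

\begin{lemma}\label{lem:cont}
These operators are bounded on $L^2(\RR^n)$, and $A(\tau,\gamma)$ is norm
continuous on $[0,1]\times\Sp$.
\end{lemma}

\begin{proof}
Put $t=x\cdot\gamma$, and take the Fourier transform of the convolution kernel
of $R_{\tau,\gamma}$ in the variables orthogonal to $\gamma$. For
$\xi\in\gamma^\perp$ let $\mu=(|\xi|^2-1)^{1/2}$, where
$\mu=-i(1-|\xi|^2)^{1/2}$ if $|\xi|<1$. For $\tau>0$ and almost every $\xi$,
the residue theorem gives
\begin{equation}\label{eq:ktau}
\frac1{2\pi}\int\frac{e^{it\sigma}\,d\sigma}{(\sigma+i\tau)^2+\mu^2}
=\frac{e^{\tau t}}{2\mu}
\Big(e^{-\mu|t|}-1_{\{\re\mu\leq\tau\}}\,e^{-\mu t}\Big).
\end{equation}
The right side is also correct for $\tau=0$. Indeed, its first term then gives
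$R_+$. Since $d\omega=(1-|\xi|^2)^{-1/2}d\xi$ on the hemisphere, its second
term gives $-ic\,P1_\gamma P^*$.

The right side of \eqref{eq:ktau} is bounded by $1/|\mu|$, which is locally
integrable in $\xi$. Let $G_{\tau,\gamma}(x)$ be the contribution of
$|\xi|\leq3$ to the convolution kernel. By dominated convergence it is a
bounded continuous function of $(\tau,\gamma,x)$.

Choose $\chi\in C_c^\infty(\{|\eta|<3\})$ equal to $1$ for $|\eta|\leq2$, and
let $|\alpha|\leq2$. The convolution kernel of
$(D+i\tau\gamma)^\alpha\chi(D)R_{\tau,\gamma}$ is
$(D+i\tau\gamma)^\alpha\chi(D)G_{\tau,\gamma}$, which is again bounded and
continuous. After multiplication by $w_\alpha$ on the left and $v$ on the
right we obtain a continuous family of Hilbert--Schmidt operators. The
remaining part is the multiplier $(\eta+i\tau\gamma)^\alpha(1-\chi)/p$, also
when $\tau=0$. Since $|p|\geq|\eta|^2/2$ for $|\eta|\geq2$, this symbol is
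bounded and depends continuously on $(\tau,\gamma)$ in the supremum norm.

Finally, $W(D)P$ and $P^*v$ are Hilbert--Schmidt, so $A_+$ is bounded by
\eqref{eq:R0}.
\end{proof}

The function $u=e_\omega-R_+vf$ solves $(-\Delta+Q-1)u=0$ if $f=W(D)u$, that
is, if $f$ solves the Lippmann--Schwinger equation
$(I+A_+)f=W(\omega)e_\omega$.

\begin{Def}\label{def:local}
A \emph{local perturbation} is an operator \eqref{eq:Q} for which $I+A_+$ is
invertible. Its scattering matrix is given by \eqref{eq:S}, with
$$
T=P^*v(I+A_+)^{-1}W(D)P .
$$
\end{Def}

The kernel of $T$ is the continuous function $\int e_{-\theta}\,Qu\,dx$. Every
real potential with $|V(x)|\leq C(1+|x|)^{-n-\delta}$, $\delta>0$, is a local
perturbation. Indeed $A_+$ is then compact, and by the theorems of Agmon
\cite{Ag} and Kato \cite{Ka} the equation $(-\Delta+V-1)u=0$ has no non-zero
outgoing solution.

The next definition, which goes back to Faddeev \cite{Fa76}, involves only
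$S$.

\begin{Def}
Let $S=I-icT$, where $T$ has a continuous kernel. A direction $\gamma\in\Sp$
is \emph{non-exceptional} if $I-(I-S)1_\gamma$ is invertible on $L^2(\Sp)$.
In that case \emph{Faddeev's amplitude} $h_\gamma$ is the solution of
\begin{equation}\label{eq:faddeev}
h_\gamma(\theta,\omega)=T(\theta,\omega)
+ic\int_{\omega'\cdot\gamma>0}T(\theta,\omega')\,h_\gamma(\omega',\omega)
\,d\omega' .
\end{equation}
\end{Def}

Since $(I-S)1_\gamma$ is norm continuous in $\gamma$, the non-exceptional
directions form an open set.

For a local perturbation, Faddeev's amplitude extends to $\tau>0$. Wherever
$I+A(\tau,\gamma)$ is invertible, set
\begin{equation}\label{eq:h}
h(\tau,\gamma,\theta,\omega)=\int e_{-\jt\theta}\;v\,
(I+A(\tau,\gamma))^{-1}\big[W(\jt\omega+i\tau\gamma)\,e_{\jt\omega}\big]\,dx .
\end{equation}
By Lemma~\ref{lem:cont}, this is continuous in all four variables.

\begin{lemma}\label{lem:boundary}
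If $\gamma$ is non-exceptional for the scattering matrix of a local
perturbation, then $I+A(0,\gamma)$ is invertible and
$h(0,\gamma,\theta,\omega)=h_\gamma(\theta,\omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq:R0}, $A(0,\gamma)=A_+-ic\,W(D)P1_\gamma P^*v$. This is a compact
perturbation of $A_+$, so $I+A(0,\gamma)$ is Fredholm of index zero. Suppose
that $(I+A(0,\gamma))f=f_0$, and let $a=P^*vf$. Then
$$
f=(I+A_+)^{-1}\big(f_0+ic\,W(D)P1_\gamma a\big),\qquad
a=P^*v(I+A_+)^{-1}f_0+(I-S)1_\gamma a .
$$
If $f_0=0$, the second equation gives $a=0$ and the first gives $f=0$. This
proves invertibility. If $f_0=W(\omega)e_\omega$, then
$a=h(0,\gamma,\cdot,\omega)$ and the second equation is \eqref{eq:faddeev}.
\end{proof}

\section{The $\dbar$-equation}\label{sec:dbar}

From now on we evaluate $h$ only at points $y=(\tau,\gamma,\theta,\omega)$
with $\theta,\omega\in\Sp_\gamma$. These correspond to pairs of complex momenta
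$\jt\theta+i\tau\gamma$ and $\jt\omega+i\tau\gamma$ of energy $1$ whose
difference is real. Because $n\geq3$, such a pair can be moved along a complex
curve without changing the difference.

Let $q,m,\gamma\in\RR^n$ be mutually orthogonal, with $|m|=|\gamma|=1$ and
$|q|<1$, and let $\kappa=(1-|q|^2)^{1/2}$. For $\zeta=\phi+is$, $s\geq0$, put
$$
k(\zeta)=q+\kappa(m\cos\zeta+\gamma\sin\zeta),
$$
so that $k\cdot k=1$. In terms of the rotated vectors
$m_\phi=m\cos\phi+\gamma\sin\phi$ and $\gamma_\phi=\gamma\cos\phi-m\sin\phi$,
$$
k=q+\kappa\cosh s\;m_\phi+i\kappa\sinh s\;\gamma_\phi,\qquad
k'=\kappa\cosh s\;\gamma_\phi-i\kappa\sinh s\;m_\phi .
$$
Define $y(\zeta)=(\tau,\gamma_\phi,\theta,\omega)$ by
\begin{equation}\label{eq:curve}
\tau=\kappa\sinh s,\qquad
\jt\theta=-q+\kappa\cosh s\;m_\phi,\qquad
\jt\omega=q+\kappa\cosh s\;m_\phi .
\end{equation}
Then $\theta,\omega\in\Sp_{\gamma_\phi}$ and $k=\jt\omega+i\tau\gamma_\phi$.

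\begin{lemma}\label{lem:dbar}
Let $H(\zeta)=h(y(\zeta))$. On the open set where $0<\tau<1$ and
$I+A(\tau,\gamma_\phi)$ is invertible we have, in the sense of distributions,
\begin{equation}\label{eq:dbar}
\dbar H=-\frac{ic}2\,\jt^{n-2}\int_{\Sp_{\gamma_\phi}}
m_\phi\cdot(\omega'-\omega)\;
h(\tau,\gamma_\phi,\theta,\omega')\,h(\tau,\gamma_\phi,\omega',\omega)
\,d\omega' .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(\xi)=\xi\cdot\xi+2k\cdot\xi=p(\xi+\re k)$, which is holomorphic in
$\zeta$, and let
$$
\cA(\zeta)=e_{-\re k}\,A(\tau,\gamma_\phi)\,e_{\re k}
=W(D+k)\,\ell(D)^{-1}v .
$$
The decomposition in the proof of Lemma~\ref{lem:cont} shows that $\cA$ is
norm continuous. By \eqref{eq:h},
\begin{equation}\label{eq:H}
H(\zeta)=\int e_{2q}\,v\,(I+\cA(\zeta))^{-1}\big[W(k(\zeta))\big]\,dx .
\end{equation}

To compute $\dbar\cA$, replace $1/\ell$ by $\bar\ell/(|\ell|^2+\delta^2)$. We
have
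$$
\dbar\,\frac{\bar\ell}{|\ell|^2+\delta^2}
=2\,\overline{k'}\cdot\xi\;\frac{\delta^2}{(|\ell|^2+\delta^2)^2}.
$$
The zero set of $\ell$ is the sphere
$\{\xi=\jt(\omega'-\omega):\omega'\in\Sp_{\gamma_\phi}\}$. By the coarea
formula, as $\delta\to0$ the last fraction tends weakly to $\pi/(4\tau\jt)$
times surface measure on this sphere. On the sphere $\xi\perp\gamma_\phi$, so
$\overline{k'}\cdot\xi=i\tau\,m_\phi\cdot\xi$. A matrix element of $\cA$ is
obtained by integrating the symbols $(\xi+k)^\alpha/\ell$ against products of
two Fourier transforms of functions in $L^1\cap L^2$. Such products are
bounded, continuous and integrable, so we may pass to the limit, locally
uniformly in $\zeta$. Thus $\dbar\cA=\cA_1$ weakly, where
$$
\cA_1f=\frac{ic}2\,\jt^{n-2}\int_{\Sp_{\gamma_\phi}}
m_\phi\cdot(\omega'-\omega)\;\widehat{vf}(\xi)\;W(\xi+k)\,e_\xi\,d\omega',
\qquad\xi=\jt(\omega'-\omega).
$$

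The family $\cA_1$ is norm continuous. Mollifying $\cA$ in $\zeta$ and passing
to the limit, we find
$\dbar(I+\cA)^{-1}=-(I+\cA)^{-1}\cA_1(I+\cA)^{-1}$. Insert this in
\eqref{eq:H}, noting that $W(k(\zeta))$ is holomorphic. For
$f=(I+\cA)^{-1}[W(k)]$ we have
$\widehat{vf}(\xi)=h(\tau,\gamma_\phi,\omega',\omega)$, while
$$
\int e_{2q}\,v\,(I+\cA)^{-1}\big[W(\xi+k)e_\xi\big]\,dx
=h(\tau,\gamma_\phi,\theta,\omega').
$$
This gives \eqref{eq:dbar}.
\end{proof}

We shall use \eqref{eq:dbar} together with an elementary fact. Let
$\Omega\subset\CC$ be a closed rectangle or half-disc, and let $G$ be
continuous on $\Omega$, with $\dbar G$ bounded in the interior. The Cauchy
transform $G_1$ of $\dbar G$ is continuous, and
\begin{equation}\label{eq:cauchy}
G-G_1\text{ is holomorphic in the interior},\qquad
|G_1|\leq2\diam\Omega\,\sup|\dbar G| .
\end{equation}
By the maximum principle, therefore,
\begin{equation}\label{eq:max}
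\sup_\Omega|G|\leq\sup_{\partial\Omega}|G|+4\diam\Omega\,\sup|\dbar G| .
\end{equation}

\section{An example}\label{sec:example}

For a weak potential, $h_\gamma(\theta,\omega)$ is to first order equal to
$\hat V(\theta-\omega)$. This is constant along each curve \eqref{eq:curve},
in agreement with the fact that the right side of \eqref{eq:dbar} is
quadratic. Admissible operators can behave quite differently, as we now see.

Let $0<b<1$, and let $B=\{\omega\in\Sp:|\omega\cdot\be_3|<b\}$. Let $S_0$ be
an operator such that $S_0-I$ has a smooth kernel supported in
$(\Sp\setminus B)\times(\Sp\setminus B)$, and for which $\be_3$ is
non-exceptional. The main case is $S_0=I$. Let $g\neq0$ be a smooth, real,
even function supported in $B$, let $\Pi$ be the orthogonal projection onto
$g$, and put
\begin{equation}\label{eq:example}
S=S_0+(z-1)\Pi,\qquad|z|=1,\quad z\neq\pm1 .
\end{equation}
If $S_0$ is admissible then so is $S$.

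\begin{lemma}\label{lem:example}
Every $\gamma\in\Sp$ with $|\gamma-\be_3|<b$ is non-exceptional for
\eqref{eq:example}. For such $\gamma$,
$$
h_\gamma(\theta,\omega)=C_0\,g(\theta)g(\omega)
\quad(\theta,\omega\in\Sp_\gamma),\qquad
C_0=\frac{2(1-z)}{ic(1+z)\|g\|^2}\neq0 .
$$
\end{lemma}

\begin{proof}
The operator $I-(I-S)1_\gamma$ preserves the splitting
$L^2(\Sp\setminus B)\oplus L^2(B)$. On the first summand
$1_\gamma=1_{\be_3}$, so it is invertible there by hypothesis. On the second it
equals $I-(1-z)\Pi1_\gamma$. As $g$ is even, $\Pi1_\gamma g=g/2$. Hence this
rank one perturbation of the identity is invertible, and maps $g$ to
$(1+z)g/2$.

Now $\Sp_\gamma\subset B$, and for $\omega\in B$ we have
$ic\,T(\cdot,\omega)=(1-z)\|g\|^{-2}g(\omega)g$. Solving \eqref{eq:faddeev}
gives the formula.
\end{proof}

Along the real part of a curve \eqref{eq:curve}, the product
$g(\theta)g(\omega)$ can be an isolated narrow bump. For a fixed bump this
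contradicts nothing, because we have no bound for the right side of
\eqref{eq:dbar} in terms of $S$. We shall therefore use a sequence of bumps.
Smoothness of $g$ forces their heights to decrease faster than any power of
their widths. We thus need to bound $H$ and $\dbar H$ by a constant times the
height of the bump, with the constant independent of the bump. This is done in
the next section.

\section{A necessary condition}\label{sec:necessary}

Fix a local perturbation, and a compact set $\Gamma$ of directions which are
non-exceptional for its scattering matrix. By Lemmas~\ref{lem:cont}
and~\ref{lem:boundary}, $I+A(\tau,\gamma)$ has a uniformly bounded inverse in
a neighbourhood of $\{0\}\times\Gamma$. There $h$ is continuous and
$|h|\leq M$ for some $M\geq1$. In this section, constants depend only on $n$
and $M$.

Let $\gamma_0\in\Gamma$, let $L$ be large, and let
$e^{-L}\leq\epsilon\leq1$. We consider the hypothesis
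\begin{equation}\label{eq:hyp}
|h_\gamma(\theta,\omega)|\leq\epsilon\quad\text{whenever}\quad
|\gamma-\gamma_0|\leq1/L,\ \ \theta,\omega\in\Sp_\gamma,\ \
d(\theta,\omega)\geq4/L .
\end{equation}
On the compact set
$$
Y=\{(\tau,\gamma,\theta,\omega):0\leq\tau\leq L^{-2},\
|\gamma-\gamma_0|\leq4/L,\ \theta,\omega\in\Sp_\gamma\}
$$
we introduce the function
$$
\psi=(1-L^2\tau)^2-L^2|\gamma-\gamma_0|^2\leq1,
$$
and write $\psi_+=\max(\psi,0)$.

\begin{prop}\label{prop:stability}
There are $C_1$ and $L_0$, independent of $\gamma_0$ and $\epsilon$, such that
for $L\geq L_0$ the hypothesis \eqref{eq:hyp} implies
\begin{equation}\label{eq:stability}
|h|\leq2C_1\,\epsilon^{\,d\,\psi_+}\quad\text{on }Y,\qquad
d=d(\theta,\omega).
\end{equation}
\end{prop}

\begin{proof}
Take $L_0$ so large that $h$ is defined and $|h|\leq M$ on $Y$, and that all
directions $\gamma$ occurring in $Y$ are non-exceptional. Let
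$K=\log(1/\epsilon)\leq L$. For $0\leq\lambda\leq K$ put
$$
E_\lambda=\exp(\lambda\,d\,\psi_+),\qquad
N(\lambda)=\max_Y|h|E_\lambda .
$$
Then $N$ is continuous and $N(0)\leq M$. We shall prove that
\begin{equation}\label{eq:boot}
N(\lambda)\leq C_1+C_1L^{-1}N(\lambda)^2,\qquad0\leq\lambda\leq K,
\end{equation}
for some $C_1\geq M$. If $L>4C_1^2$, this excludes the value
$N(\lambda)=2C_1$. By continuity $N(K)\leq2C_1$, which is
\eqref{eq:stability}.

\emph{Step 1: points at which no equation is needed.} We claim that
\begin{equation}\label{eq:easy}
|h|E_\lambda\leq e^4M\quad\text{at each point of $Y$ where $\psi\leq0$, or
$d\leq4/L$, or $\tau=0$.}
\end{equation}
In the first two cases $E_\lambda\leq e^4$. If neither of them holds and
$\tau=0$, then $|\gamma-\gamma_0|<1/L$ and $d>4/L$. So
Lemma~\ref{lem:boundary} and \eqref{eq:hyp} give
$|h|E_\lambda\leq\epsilon e^K=1$.

\emph{Step 2: a complex curve through any other point.} Let
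$y_1=(\tau_1,\gamma_1,\theta_1,\omega_1)\in Y$ be a point not covered by
\eqref{eq:easy}. Thus
$$
0<\tau_1<L^{-2},\qquad|\gamma_1-\gamma_0|<1/L,\qquad
d_1=d(\theta_1,\omega_1)>4/L .
$$
Set
$$
q=\tfrac12\langle\tau_1\rangle(\omega_1-\theta_1),\qquad
m=(\theta_1+\omega_1)/|\theta_1+\omega_1| .
$$
The vectors $q,m,\gamma_1$ are mutually orthogonal. The angle between
$\theta_1$ and $\omega_1$ is at most $\pi-d_1$, so
\begin{equation}\label{eq:kappa}
\kappa^2=1-|q|^2\geq\sin^2(d_1/2)-\tau_1^2
\geq\frac{16}{\pi^2L^2}-\frac1{L^4}\geq\frac1{L^2}.
\end{equation}
Let $y(\zeta)$ be the curve \eqref{eq:curve} determined by $q,m,\gamma_1$.
Define $s_1<s_2$ by $\kappa\sinh s_1=\tau_1$ and $\kappa\sinh s_2=L^{-2}$.
Then $y(is_1)=y_1$, and $s_2\leq1/L$ by \eqref{eq:kappa}. The rectangle
$$
\Omega=\{\phi+is:|\phi|\leq3/L,\ 0\leq s\leq s_2\}
$$
has diameter $O(1/L)$, and $y(\Omega)\subset Y$.

On the bottom edge of $\Omega$ we have $\tau=0$. On the top edge
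$\tau=L^{-2}$, so $\psi\leq0$. On the two sides
$|\gamma_\phi-\gamma_1|\geq2/L$, so $|\gamma_\phi-\gamma_0|\geq1/L$ and again
$\psi\leq0$. Hence \eqref{eq:easy} applies on all of $y(\partial\Omega)$.

\emph{Step 3: a holomorphic weight.} We regard $d$, $\psi$ and $E_\lambda$ as
functions on $\Omega$. By \eqref{eq:curve}, the vectors $\theta$ and $\omega$
vary by $O(1/L)$ on $\Omega$. Also $L^2\tau=L^2\kappa s+O(L^{-2})$ and
$\gamma_\phi=\gamma_1-\phi m+O(L^{-2})$. Therefore
\begin{equation}\label{eq:approx}
d=d_1+O(1/L),\qquad\psi=\tilde\psi+O(1/L),
\end{equation}
where
$$
\tilde\psi=(1-L^2\kappa s)^2-L^2|\gamma_1-\gamma_0-\phi m|^2 .
$$
This is a polynomial in $(\phi,s)$ with quadratic part
$L^4\kappa^2s^2-L^2\phi^2$. So there is a holomorphic polynomial $\Phi$ with
$$
\re\Phi=\tilde\psi-(L^4\kappa^2-L^2)(s-s_1)^2 .
$$
By \eqref{eq:kappa} we have $\re\Phi\leq\tilde\psi$, with equality at
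$\zeta=is_1$. Since $\lambda\leq L$, it follows from \eqref{eq:approx} that
\begin{equation}\label{eq:compare}
|e^{\lambda d_1\Phi}|\leq CE_\lambda\ \text{ on }\Omega,\qquad
E_\lambda\leq C|e^{\lambda d_1\Phi}|\ \text{ at }\zeta=is_1 .
\end{equation}

\emph{Step 4: the quadratic term.} The function $\psi_+$ is non-negative and
depends only on $(\tau,\gamma)$. So the triangle inequality for $d$ gives
$$
E_\lambda(\tau,\gamma,\theta,\omega)\leq
E_\lambda(\tau,\gamma,\theta,\omega')\,
E_\lambda(\tau,\gamma,\omega',\omega),\qquad\omega'\in\Sp_\gamma .
$$
Both factors of $h$ in \eqref{eq:dbar} are evaluated at points of $Y$. Hence
\begin{equation}\label{eq:quad}
|\dbar H|\,E_\lambda\leq CN(\lambda)^2 .
\end{equation}
Now apply \eqref{eq:max} to $G=He^{\lambda d_1\Phi}$. Using \eqref{eq:easy},
\eqref{eq:compare} and \eqref{eq:quad}, we obtain
$$
|h(y_1)|E_\lambda(y_1)\leq C|G(is_1)|\leq C'M+C'L^{-1}N(\lambda)^2 .
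$$
Together with \eqref{eq:easy}, this proves \eqref{eq:boot}.
\end{proof}

\begin{rem}
The points of $Y$ with $\jt|\theta-\omega|\geq2$ lie on none of the curves
\eqref{eq:curve}. They have $d\leq4/L$, by the computation in
\eqref{eq:kappa}, and at these points the proof uses nothing but the bound
$|h|\leq M$. This is why $d$ has to be the angle between lines, rather than
the angle between directions.
\end{rem}

We can now state the necessary condition.

\begin{thm}\label{thm:necessary}
Let $S$ be the scattering matrix of a local perturbation on $\RR^n$,
$n\geq3$, and let $\Gamma$ be a compact set of non-exceptional directions.
There are constants $C$ and $L_0$ with the following property.

Suppose that $\gamma_0\in\Gamma$, $L\geq L_0$, $e^{-L}\leq\epsilon\leq1$, and
that \eqref{eq:hyp} holds. Let $\theta_0,\omega_0\in\Sp_{\gamma_0}$ be
orthogonal. Let $(\gamma_\phi,\theta_\phi,\omega_\phi)$ be the image of
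$(\gamma_0,\theta_0,\omega_0)$ under the rotation through the angle $\phi$ in
the plane of $\theta_0+\omega_0$ and $\gamma_0$ which turns the first of these
vectors towards the second. Then there is a function $F$, continuous on the
half-disc $\{|\zeta|\leq L^{-3},\ \im\zeta\geq0\}$ and holomorphic in its
interior, such that
$$
|F|\leq C\epsilon,\qquad
|h_{\gamma_\phi}(\theta_\phi,\omega_\phi)-F(\phi)|\leq CL^{-3}\epsilon
\quad\text{for }|\phi|\leq L^{-3}.
$$
\end{thm}

\begin{proof}
Take the curve \eqref{eq:curve} with $q=(\omega_0-\theta_0)/2$,
$m=(\theta_0+\omega_0)/\sqrt2$ and $\gamma=\gamma_0$, so that
$\kappa=1/\sqrt2$. By Lemma~\ref{lem:boundary},
$H(\phi)=h_{\gamma_\phi}(\theta_\phi,\omega_\phi)$ for real $\phi$.

On the half-disc we have $\tau\leq L^{-3}$ and
$|\gamma_\phi-\gamma_0|\leq L^{-3}$, so $\psi\geq1-3/L$. Moreover $d=1$
there, since $\theta$ and $\omega$ are almost orthogonal. As
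$K=\log(1/\epsilon)\leq L$, it follows that $E_K\geq e^{-3}/\epsilon$.
Proposition~\ref{prop:stability} gives $|H|\leq C\epsilon$. The inequality
\eqref{eq:quad}, which holds along every curve \eqref{eq:curve} in $Y$, gives
$|\dbar H|\leq C\epsilon$. The result now follows from \eqref{eq:cauchy},
applied to $G=H$.
\end{proof}

\section{Admissible operators which are not scattering matrices}
\label{sec:counter}

We choose the function $g$ in \eqref{eq:example} so as to violate
Theorem~\ref{thm:necessary}. For $\beta\in\RR$ let
\begin{gather*}
m(\beta)=\be_1\cos\beta+\be_3\sin\beta,\qquad
\gamma(\beta)=\be_3\cos\beta-\be_1\sin\beta,\\
\theta(\beta)=(m(\beta)-\be_2)/\sqrt2,\qquad
\omega(\beta)=(m(\beta)+\be_2)/\sqrt2 .
\end{gather*}
For integers $j\geq4$ put
$$
\beta_j=2^{-j},\qquad L_j=4^j,\qquad r_j=j^{-1}L_j^{-3},
$$
and write $\gamma_j,\theta_j,\omega_j$ for the values of
$\gamma,\theta,\omega$ at $\beta_j$. Choose $\chi_0\in C_c^\infty((-1,1))$ with
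$0\leq\chi_0\leq1$ and $\chi_0(0)=1$. For $j_0\geq4$ define
\begin{equation}\label{eq:g}
g(\omega)=\sum_{j\geq j_0}e^{-L_j/4}
\sum_{\nu\in\{\pm\theta_j,\pm\omega_j\}}
\chi_0\big(|\omega-\nu|^2/r_j^2\big).
\end{equation}
The series converges in every $C^k(\Sp)$. Thus $g$ is smooth, real, even and
non-zero. It is supported in $\{|\omega\cdot\be_3|\leq2^{1-j_0}\}$.

The $j$th term of \eqref{eq:g} is supported in four disjoint caps of radius
$r_j$. Let $\omega$ lie in a cap of index $i\neq j$. Since
$|\beta_i-\beta_j|\geq\frac12\max(\beta_i,\beta_j)$,
$$
|\gamma_j\cdot\omega|\geq\frac{|\sin(\beta_i-\beta_j)|}{\sqrt2}-r_i
\geq\frac15\max(\beta_i,\beta_j)-\beta_i^6>\beta_j^2=\frac1{L_j}.
$$
Consequently,
\begin{equation}\label{eq:isolated}
\text{if $|\gamma-\gamma_j|\leq1/L_j$, only the $j$th term of \eqref{eq:g}
contributes on $\Sp_\gamma$.}
\end{equation}

\begin{prop}\label{prop:counter}
Let $S_0$ and $b$ be as in Section~\ref{sec:example}, and let $g$ be given by
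\eqref{eq:g} with $2^{1-j_0}<b$. Then the operator \eqref{eq:example} is not
the scattering matrix of a local perturbation.
\end{prop}

\begin{proof}
Suppose that it is. By Lemma~\ref{lem:example}, the compact set
$\Gamma=\{|\gamma-\be_3|\leq b/2\}$ consists of non-exceptional directions.
Let $\epsilon_j=|C_0|e^{-L_j/2}$. For large $j$ we have $\gamma_j\in\Gamma$,
$L_j\geq L_0$ and $e^{-L_j}\leq\epsilon_j\leq1$. By Lemma~\ref{lem:example}
and \eqref{eq:isolated}, the hypothesis \eqref{eq:hyp} holds with
$\gamma_j,L_j,\epsilon_j$ in place of $\gamma_0,L,\epsilon$.

Apply Theorem~\ref{thm:necessary} to the orthogonal pair $\theta_j,\omega_j$.
The rotation in that theorem replaces $\beta_j$ by $\beta_j+\phi$, and
$$
|\theta(\beta_j+\phi)-\theta_j|^2=|\omega(\beta_j+\phi)-\omega_j|^2
=1-\cos\phi .
$$
So for $|\phi|\leq L_j^{-3}$ the amplitude along the rotation equals
$$
C_0e^{-L_j/2}\chi_0\big((1-\cos\phi)/r_j^2\big)^2 .
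$$
Divide the function $F$ of the theorem by $C_0e^{-L_j/2}$ and rescale its
argument by $r_j$. We obtain functions $F_j$, holomorphic in the upper
half-disc of radius $j$, continuous on its closure and bounded uniformly in
$j$. On the real interval $[-j,j]$ they satisfy
$$
F_j(x)=\chi_0\big((1-\cos r_jx)/r_j^2\big)^2+O(L_j^{-3}).
$$
In particular $F_j(x)\to f(x)=\chi_0(x^2/2)^2$ for each $x\in\RR$.

For $a\geq0$, Cauchy's theorem on the half-disc gives
$$
\int_{-j}^jF_j(x)\,\frac{e^{iax}}{(x+i)^2}\,dx=O(1/j).
$$
By dominated convergence, $\int f(x)(x+i)^{-2}e^{iax}\,dx=0$ for all
$a\geq0$. Since $f$ has compact support, this integral is an entire function
of $a$, and so vanishes identically. Hence $f=0$, which contradicts $f(0)=1$.
\end{proof}

To state the main theorem, let $Jf(\omega)=\overline{f(-\omega)}$. The
reciprocity relation for an operator $S$ is equivalent to $JSJ=S^*$.

\begin{thm}\label{thm:main}
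Let $n\geq3$.

\textup{(i)} Let $\Pi$ be the orthogonal projection onto the function
\eqref{eq:g}. For $|z|=1$, $z\neq\pm1$, the operator $I+(z-1)\Pi$ is
admissible, and is not the scattering matrix of any local perturbation.

\textup{(ii)} The admissible operators which are not scattering matrices of
local perturbations are dense, in the operator norm, in the set of all unitary
operators $U$ such that $JUJ=U^*$ and $U-I$ is compact.
\end{thm}

\begin{proof}
Part (i) is Proposition~\ref{prop:counter} with $S_0=I$ and $b=1/2$.

For (ii), note that $J$ preserves each eigenspace of $U$. We can therefore
write $U=e^{iX}$, where $X$ is compact, self-adjoint and commutes with $J$.
Then $X$ has an orthonormal basis of eigenfunctions fixed by $J$. It can thus
be approximated in norm by finite sums
$$
X_0=\sum_kx_k\langle\,\cdot\,,f_k\rangle f_k,\qquad
x_k\in\RR,\quad Jf_k=f_k,
$$
in which the $f_k$ are smooth and vanish near $\Sp_{\be_3}$. Choose $b$ so
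small that all the $f_k$ vanish on $B$.

For real $t$ the operator $S_0=e^{itX_0}$ is admissible, and the kernel of
$S_0-I$ is supported in $(\Sp\setminus B)\times(\Sp\setminus B)$. The function
$$
t\mapsto\det\big(I-(I-e^{itX_0})1_{\be_3}\big)
$$
is entire and equals $1$ at $t=0$. So there are real $t$ arbitrarily close to
$1$ for which $\be_3$ is non-exceptional for $S_0$. For such $t$,
Proposition~\ref{prop:counter} gives admissible operators at distance $|z-1|$
from $S_0$ which are not scattering matrices. Taking $z$ close to $1$
completes the proof.
\end{proof}

\begin{rem}
The obstruction persists for data much smoother than $C^\infty$. For each
$\delta>0$ we have
$\sum_je^{-L_j/4}r_j^{-k}\leq C^{k+1}(k!)^{3+\delta}$. So if $\chi_0$ is in
the Gevrey class of order $1+\delta$, then $g$ is in the Gevrey class of order
$4+2\delta$.
\end{rem}

\begin{rem}
We have not proved density in the $C^\infty$ topology. The hypothesis
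\eqref{eq:hyp} requires the amplitude to be small on a whole great sphere, and
in general this cannot be arranged by a perturbation with uniformly small
kernel.
\end{rem}

\section{Separable interactions}\label{sec:nonlocal}

Inversion at fixed energy is commonly used to replace a non-local interaction
by a local potential with the same scattering matrix. The local potential is
allowed to depend on the energy. Without rotational symmetry such a
replacement may not exist, even for the simplest non-local interactions.

\begin{cor}
For $n\geq3$ there is a real even Schwartz function $f$ on $\RR^n$ with the
following property. For every real $\alpha\neq0$, with at most one exception,
no local perturbation has the same scattering matrix at energy $1$ as
$$
-\Delta+\alpha\langle\,\cdot\,,f\rangle f .
$$
\end{cor}

\begin{proof}
Let $g$ be as in \eqref{eq:g}, and let $\hat f$ be a real even extension of
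$g/\|g\|$ in $C_c^\infty(\RR^n)$. The Lippmann--Schwinger equation is
$u=e_\omega-\alpha\langle u,f\rangle R_+f$. Solving it gives
$$
T=\big(\alpha^{-1}+\langle R_+f,f\rangle\big)^{-1}\Pi .
$$
By \eqref{eq:stone}, $\im\langle R_+f,f\rangle=c/2$. Therefore
$S=I+(z-1)\Pi$, where
$$
z=\frac{\sigma-ic/2}{\sigma+ic/2},\qquad
\sigma=\alpha^{-1}+\re\langle R_+f,f\rangle .
$$
Here $|z|=1$ and $z\neq1$, while $z=-1$ only if $\sigma=0$. So
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
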